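# A short proof of Kalton's spectral characterization of sums of commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal J$ be a geometrically stable ideal of compact operators on Hilbert space, for example a quasi-Banach ideal. Kalton proved that $S\in\mathcal J$ is a finite sum of commutators $[A,B]$, with $A\in\mathcal J$ and $B$ bounded, exactly when the arithmetic means of its eigenvalues form a diagonal operator in $\mathcal J$. We give a short, self-contained proof. The plurisubharmonic functionals of the original argument are replaced by one application of Cauchy's estimate, to the $n$-th root of an $n\times n$ determinant.

## 1. Introduction

Throughout, $\mathcal H$ is a separable complex Hilbert space of infinite dimension, and $\mathcal J$ is a two-sided ideal of $\mathcal B(\mathcal H)$ consisting of compact operators. Its *commutator subspace* $\operatorname{Com}\mathcal J$ is the set of finite sums of operators $[A,B]=AB-BA$ with $A\in\mathcal J$ and $B\in\mathcal B(\mathcal H)$.

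This subspace was first studied for the Schatten classes $\mathcal C_p$. It is all of $\mathcal C_p$ for $p>1$ (Pearcy and Topping [12]), and it is the kernel of the trace for $p<1$ (Anderson [1]). For $p=1$ it is smaller than that kernel (Weiss [16]), and Kalton [8] described it in terms of eigenvalues. For an arbitrary ideal, Dykema, Figiel, Weiss and Wodzicki [5] proved that a hermitian operator in $\mathcal J$ with eigenvalues $(\lambda_n)$ lies in $\operatorname{Com}\mathcal J$ if and only if
$$\operatorname{diag}\{\tfrac1n(\lambda_1+\cdots+\lambda_n)\}\in\mathcal J.\tag{1.1}$$

Kalton [9, Theorem 3.3] extended this criterion to every operator in $\mathcal J$ when $\mathcal J$ is *geometrically stable*. This means that $\operatorname{diag}\{(s_1\cdots s_n)^{1/n}\}\in\mathcal J$ for every decreasing nonnegative sequence with $\operatorname{diag}\{s_n\}\in\mathcal J$. Some hypothesis on the ideal is needed [6].

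The hard step in [9] is its Theorem 2.7, which compares eigenvalue sums of an operator with those of its real part. There a truncated eigenvalue sum is smoothed, corrected to a plurisubharmonic functional with the help of [8], and averaged over the normal operators $T+e^{i\theta}T^*$. Sukochev and Zanin [15] later treated the wider class of ideals closed under logarithmic submajorization. They reduce the problem to quasinilpotent operators, and then invoke a version of the same inequality, proved in [10, Chapter 5]. Recently, regularized determinants and subharmonicity have been used to prove approximate additivity of eigenvalue sums on certain ideals of weak $\ell_1$ type over Banach spaces [2], [11].

Our purpose is to prove Kalton's theorem without this machinery. As in [15], we split off a quasinilpotent operator $Q$. We then estimate the trace of the best rank $n$ approximation to $Q$ itself, rather than the eigenvalues of its real part. Up to sign, that trace is the derivative at $0$ of a zero-free $n\times n$ determinant, and the inequalities of Hadamard and Cauchy bound it by $4n(s_1\cdots s_n)^{1/n}$ (Theorem 2.2). Such traces decide membership in $\operatorname{Com}\mathcal J$ (Theorem 3.2), and Kalton's theorem follows.

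The new ingredient is the proof of Theorem 2.2; comparable estimates follow from Kalton's inequality [15, Section 4]. Its antecedents are the classical proof of Lidskii's theorem by a zero-free determinant [7], and the use of finite perturbation determinants to count eigenvalues [4]. Theorem 3.2 is a reformulation of the result of [5], in the spirit of Pietsch's approach to traces through finite rank approximation [13]. Lemmas 2.1 and 3.1 and Proposition 3.3 are known. We include their short proofs, so that the argument rests only on textbook facts and, unlike [9] and [15], does not need to quote [5].

## 2. The key estimate

For a compact operator $T$, let $s_n(T)$ be its singular values, and put
$$t_n(T)=(s_1(T)\cdots s_n(T))^{1/n}.$$
Let $\lambda_n(T)$ list its nonzero eigenvalues with algebraic multiplicity, in any order of decreasing modulus, followed by zeros if the list is finite. Weyl's inequality [7, Chapter II] gives $|\lambda_n(T)|\le t_n(T)$.

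Choose an orthonormal sequence $(e_k)$ with $|T|e_k=s_k(T)e_k$, and let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. We write $T_{[n]}=TP_n$. Thus
$$\|Te_k\|=s_k(T),\qquad \|T-T_{[n]}\|=s_{n+1}(T).$$

We begin with the classical decomposition of Ringrose [14] and West [17]; see also [6].

**Lemma 2.1.** *Let $S$ be compact and $\lambda_n=\lambda_n(S)$. Then $S=N+Q$, where $N=\sum_n\lambda_n\langle\,\cdot\,,g_n\rangle g_n$ for some orthonormal sequence $(g_n)$, and $Q$ is quasinilpotent.*

*Proof.* Let $M$ be the linear span of the spaces $\ker(S-\lambda)^m$ with $\lambda\ne0$ and $m\ge1$. Applying the Gram–Schmidt process to Jordan bases, we obtain orthonormal vectors $g_n$ spanning $M$ with $Sg_n-\lambda_ng_n\in\operatorname{span}\{g_k:k<n\}$. If there are finitely many, extend them to an orthonormal sequence. Each vector of $M$ is then annihilated by a power of $Q=S-N$.

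Suppose $Q^*x=\bar\lambda x$ with $\lambda\neq0$. Then $x\perp M$, so $N^*x=0$ and $S^*x=\bar\lambda x$. Hence $x$ is orthogonal to both the kernel and the range of $(S-\lambda)^m$. For large $m$ these span $\mathcal H$, by Riesz's theory of compact operators, so $x=0$. Thus the compact operator $Q^*$ has no nonzero eigenvalue, and $Q$ is quasinilpotent. ∎

**Theorem 2.2.** *If $Q$ is compact and quasinilpotent, then for every $n$,*
$$\frac1n\,|\operatorname{tr}Q_{[n]}|\le 4\,t_n(Q).$$

*Proof.* Write $s_k=s_k(Q)$, $t_n=t_n(Q)$ and $P=P_n$. If $s_n=0$, then $Q_{[n]}=Q$ is a quasinilpotent operator of finite rank, and its trace is zero. So by homogeneity we may assume $s_n=1$. Then $R=Q-QP$ has norm at most $1$, and for $|z|<1$ the operator
$$A(z)=(I-zR)^{-1}(I-zQ)=I-z(I-zR)^{-1}QP$$
is invertible. The second formula shows that $PA(z)=PA(z)P$. Hence the compression of $A(z)$ to $P\mathcal H$ is surjective, and the analytic function
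$$D(z)=\det\big(\langle A(z)e_k,e_j\rangle\big)_{j,k=1}^n=1-z\operatorname{tr}Q_{[n]}+O(z^2)$$
has no zeros in the unit disc. It therefore has an analytic $n$-th root $f$ with $f(0)=1$, and $f'(0)=-\frac1n\operatorname{tr}Q_{[n]}$.

On the circle $|z|=\frac12$ we have $\|z(I-zR)^{-1}\|\le1$. So the $k$-th column of the determinant has length at most
$$\|A(z)e_k\|\le1+s_k\le2s_k\qquad(1\le k\le n).$$
By Hadamard's inequality $|D(z)|\le2^ns_1\cdots s_n$ on this circle, that is, $|f(z)|\le2t_n$. Cauchy's estimate gives $|f'(0)|\le4t_n$. ∎

## 3. The main theorem

Call a scalar sequence $(a_n)$ *controlled* if there is $T\in\mathcal J$ with $|a_n|\le s_n(T)$ for all $n$. We use the following standard facts about ideals [3]. The ideal $\mathcal J$ is closed under adjoints and finite direct sums, where $\mathcal H\oplus\mathcal H$ is identified with $\mathcal H$. A compact operator belongs to $\mathcal J$ if and only if its singular values are controlled. The controlled sequences form a linear space. If $(a_n)$ is controlled, then $\operatorname{diag}\{a_n\}\in\mathcal J$ and $(a_{\lceil n/2\rceil})$ is controlled.

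In these terms, geometric stability says that $(t_n(T))$ is controlled for each $T\in\mathcal J$. It is not needed for the next two results. The first is one half of the hermitian theorem of [5], and a reader willing to quote it, as [9] does, may skip the proof.

**Lemma 3.1.** *Let $H\in\mathcal J$ be hermitian and $\lambda_n=\lambda_n(H)$. If the means $c_n=\frac1n(\lambda_1+\cdots+\lambda_n)$ are controlled, then $H\in\operatorname{Com}\mathcal J$.*

*Proof.* For $X\in\mathcal J$ and an isometry $V$ we have $V^*XV-XVV^*\in\operatorname{Com}\mathcal J$. This lets us assume that $H=\operatorname{diag}\{\lambda_n\}$. Applied to the isometries induced by $n\mapsto2n$, $n\mapsto 2n+1$ and $n\mapsto n+1$, it also shows that
$$\operatorname{diag}\{a_{2n}+a_{2n+1}-a_n\},\ \ \operatorname{diag}\{a_{n+1}-a_n\}\in\operatorname{Com}\mathcal J\tag{3.1}$$
whenever $(a_n)$ is controlled and $a_1=0$.

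For $n$ in the block $I_j=\{2^j,\dots,2^{j+1}-1\}$, $j\ge0$, put $a_n=2^{-j}\sum_{k<2^j}\lambda_k$. Then $a_1=0$. The sequence is controlled, because for $j\ge1$ we have $|a_n|\le|c_{2^j-1}|$ and $2^j-1\ge n/4$. For $n\in I_j$, the number $y_n=a_{2n}+a_{2n+1}-a_n$ is the average of $\lambda_k$ over $I_j$. By (3.1) it remains to treat $\operatorname{diag}\{d_n\}$, where $d_n=\lambda_n-y_n$.

On $I_j$ the real numbers $d_n$ have sum zero and modulus at most $2|\lambda_{2^j}|$. Reorder each block, always choosing next a term whose product with the current partial sum is at most $0$. For the resulting permutation $\pi$, the sums $b_n=\sum_{k<n}d_{\pi(k)}$ satisfy
$$|b_n|\le2|\lambda_{2^j}|\le2|\lambda_{\lceil n/2\rceil}|\qquad(n\in I_j).$$
So $(b_n)$ is controlled and $b_1=0$. Since $d_{\pi(n)}=b_{n+1}-b_n$, (3.1) and unitary invariance give $\operatorname{diag}\{d_n\}\in\operatorname{Com}\mathcal J$. ∎

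Say that a sequence $(F_n)$ of finite rank operators *approximates* $T\in\mathcal J$ if $\operatorname{rank}F_n=O(n)$ and $(\|T-F_n\|)$ is controlled. For example, $(T_{[n]})$ approximates $T$.

**Theorem 3.2.** *Suppose $(F_n)$ approximates $T\in\mathcal J$. Then $T\in\operatorname{Com}\mathcal J$ if and only if $(\frac1n\operatorname{tr}F_n)$ is controlled.*

*Proof.* If $(G_n)$ also approximates $T$, then
$$|\operatorname{tr}F_n-\operatorname{tr}G_n|\le\operatorname{rank}(F_n-G_n)\,\|F_n-G_n\|\le Cn\big(\|T-F_n\|+\|T-G_n\|\big).$$
So the condition on the traces depends only on $T$. Let $\mathcal L$ be the set of $T\in\mathcal J$ which satisfy it. Taking linear combinations and adjoints of approximating sequences shows that $\mathcal L$ is a self-adjoint linear space.

If $A\in\mathcal J$ and $B$ is bounded, the operators $[A_{[n]},B]$ approximate $[A,B]$ and have trace zero. Hence $\operatorname{Com}\mathcal J\subset\mathcal L$.

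Conversely, let $H\in\mathcal L$ be hermitian. The partial sums of its spectral expansion approximate $H$ and have traces $\lambda_1(H)+\cdots+\lambda_n(H)$. So $H\in\operatorname{Com}\mathcal J$ by Lemma 3.1. Since $\mathcal L$ is spanned by its hermitian elements, $\mathcal L\subset\operatorname{Com}\mathcal J$. ∎

A *quasi-Banach ideal* is an ideal with a complete quasi-norm satisfying $\|ATB\|_{\mathcal J}\le\|A\|\,\|T\|_{\mathcal J}\|B\|$. The next proposition serves only to show that the main theorem covers these ideals. The argument is Kalton's [9].

**Proposition 3.3.** *Every quasi-Banach ideal is geometrically stable.*

*Proof.* Let $K\ge1$ be the constant in the quasi-triangle inequality, and let $\operatorname{diag}\{s_n\}\in\mathcal J$ with $s_n$ decreasing and nonnegative. Put $D_k=\operatorname{diag}\{s_{\lceil n/2^k\rceil}\}$. Since $D_{k+1}$ is unitarily equivalent to $D_k\oplus D_k$, we have $\|D_k\|_{\mathcal J}\le(2K)^k\|D_0\|_{\mathcal J}$.

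Fix $\theta$ with $2^\theta>2K^2$. Then $\sum_kK^{k+1}\|2^{-k\theta}D_k\|_{\mathcal J}<\infty$, so $\sum_{k\ge0}2^{-k\theta}D_k$ converges in $\mathcal J$, and hence in operator norm, to some $\operatorname{diag}\{w_n\}\in\mathcal J$. Given $j\le n$, choose $k$ with $n/j\le2^k<2n/j$. Then
$$s_j\le s_{\lceil n/2^k\rceil}\le2^{k\theta}w_n\le(2n/j)^\theta w_n.$$
Multiplying over $j$ and using $n^n/n!\le e^n$, we get $(s_1\cdots s_n)^{1/n}\le(2e)^\theta w_n$. ∎

We can now prove Kalton's theorem, with all five of its conditions. The last two use the following notation from [9]:
$$\chi(T)=\sum_{|\lambda_n(T)|\ge1}\lambda_n(T),\qquad \nu(T)=\#\{n:|\lambda_n(T)|\ge1\},\qquad \mu(T)=\sum_n\log_+|\lambda_n(T)|.$$

**Theorem 3.4 (Kalton).** *Let $\mathcal J$ be geometrically stable, for instance a quasi-Banach ideal. Let $S\in\mathcal J$, and put $\lambda_n=\lambda_n(S)$ and $c_n=\frac1n(\lambda_1+\cdots+\lambda_n)$. The following are equivalent.*

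1. *$S\in\operatorname{Com}\mathcal J$.*
2. *$\operatorname{diag}\{c_n\}\in\mathcal J$.*
3. *For some $T\in\mathcal J$, $|c_n|\le s_n(T)$ for all $n$.*
4. *For some $T\in\mathcal J$, $|\chi(\alpha S)|\le\nu(\alpha|T|)$ for all $\alpha>0$.*
5. *For some $T\in\mathcal J$, $|\chi(\alpha S)|\le\mu(\alpha|T|)$ for all $\alpha>0$.*

*Proof.* By Weyl's inequality and geometric stability, $(\lambda_n)$ is controlled.

(1)⇔(3). Write $S=N+Q$ as in Lemma 2.1. Then $N\in\mathcal J$, and so $Q\in\mathcal J$. By Theorem 2.2 and geometric stability, $(\frac1n\operatorname{tr}Q_{[n]})$ is controlled. Hence $Q\in\operatorname{Com}\mathcal J$ by Theorem 3.2, and (1) holds if and only if $N\in\operatorname{Com}\mathcal J$. The partial sums of the series defining $N$ approximate $N$ and have traces $nc_n$. By Theorem 3.2 again, $N\in\operatorname{Com}\mathcal J$ if and only if (3) holds.

The remaining implications concern only sequences, and we argue much as in [9]. Clearly (3)⇒(2). Also (4)⇒(5), because $\nu(\alpha|T|)\le\mu(\alpha|eT|)$.

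(2)⇒(4). Put $u_n=\max(|c_n|,|\lambda_n|)$ and $U=\operatorname{diag}\{u_n\}\in\mathcal J$. The sequence $(u_n)$ decreases, since $c_{n+1}$ is a convex combination of $c_n$ and $\lambda_{n+1}$. Given $\alpha>0$, let $m=\nu(\alpha S)$ and $n=\nu(\alpha U)$, so that $m\le n$ and $\alpha|c_{n+1}|<1$. If $m=0$, then $\chi(\alpha S)=0$. Otherwise
$$|\chi(\alpha S)|=\Big|(n+1)\alpha c_{n+1}-\sum_{k=m+1}^{n+1}\alpha\lambda_k\Big|\le(n+1)+n\le3n.$$
Thus (4) holds with $T=U\oplus U\oplus U$.

(5)⇒(3). Replacing $T$ by $\operatorname{diag}\{s_n(T)+|\lambda_n|\}$, we may assume that $s_n=s_n(T)\ge|\lambda_n|$ for all $n$. Let $\rho>s_n$. The sum $\rho\chi(S/\rho)$ is obtained from $\lambda_1+\cdots+\lambda_n$ by omitting the terms of modulus less than $\rho$. Hence
$$|c_n|\le\rho+\frac\rho n\,|\chi(S/\rho)|\le\rho+\frac\rho n\sum_{k=1}^n\log_+\frac{s_k}\rho.$$
Let $\rho$ decrease to $s_n$. If $s_n=0$, we get $c_n=0$. Otherwise
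$$|c_n|\le s_n\Big(1+\log\frac{t_n(T)}{s_n}\Big)\le t_n(T).\tag{3.2}$$
Geometric stability now gives (3). ∎

**Remark.** The same proof gives the extension of Sukochev and Zanin. Suppose only that $\mathcal J$ is closed under logarithmic submajorization: a compact $B$ belongs to $\mathcal J$ whenever $t_n(B)\le t_n(A)$ for some $A\in\mathcal J$ and all $n$. For $T\in\mathcal J$ put $v_n(T)=s_n(1+\log(t_n/s_n))$, read as $0$ when $s_n=0$. It is shown in [15, Section 3] that this sequence is decreasing and logarithmically submajorized by $(4s_{\lceil n/2\rceil})$, so it is controlled.

In the proof of Theorem 2.2, where $s_n=1$, replace $f$ by $f^\varepsilon$ with $\varepsilon=(1+\log t_n)^{-1}$. Then $|f^\varepsilon|\le e$ on the circle, which gives $\frac1n|\operatorname{tr}Q_{[n]}|\le2e\,v_n(Q)$. Weyl's inequality $|\lambda_1\cdots\lambda_n|\le t_n(S)^n$ still shows that $(\lambda_n)$ is controlled, and (3.2) already bounds $|c_n|$ by $v_n(T)$. Thus Theorem 3.4 holds for these ideals too.
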